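\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\C{\mathbb C}\def\F{\mathbb F}
\def\k{\Bbbk}\def\p{\mathfrak p}\def\m{\mathfrak m}\def\l{\mathfrak l}
\def\La{\Lambda}\def\Ga{\Gamma}\def\la{\lambda}\def\vi{\varphi}\def\eps{\varepsilon}
\DeclareMathOperator{\Irr}{Irr}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}

\begin{document}
\title{Rationality of Weil representation zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corob Cook, Kionke and Vannacci attached to a group a zeta function that counts its absolutely irreducible representations over finite fields, and asked when its local factors are rational. We answer this question for virtually polycyclic groups, for finitely generated abelian-by-cyclic groups, and for profinite groups with finitely many irreducible representations in each dimension. In the first and the last class rationality occurs only for the obvious reasons. For $A\rtimes\Z$ the factor at $p$ is rational if and only if the generator of $\Z$ and the number $p$ are multiplicatively dependent as operators on $A[1/p]$.
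\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a finitely generated group and let $p$ be a prime. Let $r_n(j)$ be the number of isomorphism classes of absolutely irreducible $n$-dimensional representations of $G$ over $\F_{p^j}$. We also allow profinite groups, with continuous representations, provided that these numbers are finite. The Weil representation zeta function of Corob Cook, Kionke and Vannacci \cite{CKV} is the Euler product with local factors $Z_{G,p}(p^{-s})$, where
\begin{equation}\label{eq:Z}
Z_{G,p}(t)=\exp\bigg(\sum_{n,j\ge1}\frac{r_n(j)}{j}\,\frac{p^{nj}-1}{p^j-1}\,t^{nj}\bigg).
\end{equation}
The product converges in a half-plane for groups with uniformly bounded exponential representation growth (UBERG), which include all finitely generated solvable groups. Its value at a large integer $s$ is the inverse of the probability that $s$ random elements generate the completed group ring as a module. Its abscissa of convergence was studied in \cite{CKV,Ki}. A similar function for rings, without the factor $\frac{p^{nj}-1}{p^j-1}$, was studied by Fukaya \cite{Fu}.

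\medskip
If $G$ is abelian, then \eqref{eq:Z} is the zeta function of an algebraic variety. The authors of \cite{CKV} asked when the local factors satisfy parts of the Weil conjectures. They proved that $Z_{G,p}$ is rational for finitely generated virtually abelian groups \cite[Theorem G]{CKV} and for the lamplighter groups $C_2\wr\Z$ and $C_3\wr\Z$, and they suspected that it is rational for a larger class of UBERG groups. We know of no other earlier results on this question, and of no earlier example of an irrational factor.

In this paper we determine exactly when $Z_{G,p}$ is rational in three classes of groups. We treat \eqref{eq:Z} as a formal series. Our first result is the converse of \cite[Theorem G]{CKV} for polycyclic groups.

\begin{theorem}\label{th:poly}
Let $G$ be a virtually polycyclic group and let $p$ be any prime. Then $Z_{G,p}$ is rational if and only if $G$ is virtually abelian.
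\end{theorem}

The lamplighter groups belong to the class of finitely generated abelian-by-cyclic groups. These are the groups $A\rtimes\langle x\rangle$, where $x$ has infinite order and $A$ is a finitely generated $\Z[x^{\pm1}]$-module. Here the suspected larger class does exist, and it depends on $p$.

\begin{theorem}\label{th:cyc}
Let $G=A\rtimes\langle x\rangle$ be as above. Then $Z_{G,p}$ is rational if and only if there exists $(a,b)\in\Z^2\setminus\{0\}$ such that $x^ap^b$ acts trivially on $A[1/p]$.
\end{theorem}

For example, all local factors of $F\wr\Z$ are rational for every finite abelian group $F$, while no local factor of $\Z\wr\Z$ is rational. The Baumslag--Solitar group $BS(1,2)$ has a rational factor at $p=2$ and at no other prime.

Finally, call $G$ $p$-rigid if it has only finitely many irreducible representations over $\overline\F_p$ in each dimension.

\begin{theorem}\label{th:rigid}
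Let $G$ be a $p$-rigid profinite group. Then $Z_{G,p}$ is rational if and only if $G$ is virtually pro-$p$. In particular, no local factor of $\SL_n(\Z)$, $n\ge3$, is rational.
\end{theorem}

We do not obtain a criterion for arbitrary UBERG groups. The case of general finitely generated metabelian groups, for instance, remains open.

\medskip
The difficulty is that $Z_{G,p}$ is an infinite product of rational functions, whose zeros and poles may cancel. They do cancel for the lamplighter groups. To exclude cancellation we consider the coefficients of $\log Z_{G,p}$ in degrees $mk$, where $m$ is fixed and $k$ has only large prime factors. Linear recurrences along such degrees were used by Detomi and Lucchini \cite{DL} to study the rationality of probabilistic zeta functions. For abelian-by-cyclic groups the problem becomes an orbit count for a $\Z^2$-action, close to the one in Lind's zeta function \cite{Li}. We estimate it using short vectors in the stabilizers, as in the work of Miles \cite{Mi}.

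\medskip
Section \ref{sec:pre} collects facts about representations, power sums and primes. In \S\ref{sec:rigid} we prove Theorem \ref{th:rigid} and in \S\ref{sec:poly} we prove Theorem \ref{th:poly}. In \S\ref{sec:cyc} we prove Theorem \ref{th:cyc} and compute some examples.

\section{Preliminaries}\label{sec:pre}

\subsection{Irreducible representations}
Let $\k=\overline\F_p$ and let $\Irr(G)$ be the set of isomorphism classes of finite-dimensional irreducible representations of $G$ over $\k$. They all have finite image. The Frobenius automorphism $\vi$ acts on $\Irr(G)$. A representation descends to $\F_{p^j}$ if and only if its class is fixed by $\vi^j$, and then it descends uniquely (see \cite[Ch.~9]{Is}, or \cite[\S3]{Mo} for general linear categories). Thus $r_n(j)$ is the number of $n$-dimensional elements of $\Irr(G)$ fixed by $\vi^j$. We write
\begin{equation}\label{eq:c}
Z_{G,p}(t)=\exp\sum_{k\ge1}\frac{c(k)}kt^k,\qquad
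c(k)=\sum_{n\mid k}c_n(k),\qquad
c_n(k)=n\,r_n(k/n)\,\frac{p^k-1}{p^{k/n}-1},
\end{equation}
and we set $c_n(k)=0$ if $n\nmid k$.

Let $H$ be normal in $G$. We say that $V\in\Irr(G)$ lies over $W\in\Irr(H)$ if $W$ is a constituent of $V|_H$. If $[G:H]=f<\infty$, then $V$ is a quotient of $\Ind_H^GW$. Hence at most $f$ representations lie over $W$, and $\dim V/\dim W$ is an integer not exceeding $f$.

A character will mean a homomorphism to $\k^\times$. Characters act on $\Irr(G)$ by tensor product.

\begin{lemma}\label{lm:twist}
Let $G$ be finitely generated and let $V,V'\in\Irr(G)$.
\begin{enumerate}
\item At most $(\dim V)^2$ characters fix $V$.
\item If $G/H$ is abelian and $V,V'$ lie over the same element of $\Irr(H)$, then $V'=\la V$ for a character $\la$ of $G/H$.
\item Let $M\simeq\Z^b$ be a quotient of $G$ and let $T=\Hom(M,\k^\times)$. If the orbit $TV$ is stable under $\vi^j$, then $\vi^j$ has exactly $(p^j-1)^b$ fixed points on it.
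\end{enumerate}
\end{lemma}
\begin{proof}
1. Every such character occurs as a subrepresentation of $\operatorname{End}_\k(V)$.

2. The abelian group $G/H$ has an eigenvector in $\Hom_H(V,V')\ne0$.

3. The stabilizer $S\subset T$ of $V$ is finite, so $T/S\simeq(\k^\times)^b$. If $\vi^jV=\mu V$, then $\la V$ is fixed if and only if $\la^{p^j-1}=\mu^{-1}$ in $T/S$.
\end{proof}

\subsection{Power sums}
A power sum is a function $k\mapsto\sum_ia_i\alpha_i^k$ on the positive integers, where the sum is finite, $a_i\in\C$ and $\alpha_i\in\C^\times$. It is integral if all $a_i\in\Z$. Power sums form a ring, which contains the periodic functions. The series $Z_{G,p}$ is rational if and only if $c$ is an integral power sum.

If $G$ is finitely generated, then $r_n(j)$ is the number of $\F_{p^j}$-points of the moduli variety of absolutely irreducible representations \cite{CKV}. Hence $r_n$ is a power sum by Dwork's theorem \cite{Dw}, and so is $c_n$.

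Every linear recurrence agrees, for large $z$, with a unique exponential polynomial $\sum_iP_i(z)\beta_i^z$. We will use the following result of Corvaja and Zannier \cite{CZ}.

\begin{theorem}\label{th:CZ}
Let $F_1,F_2$ be linear recurrences such that $F_2(z)\ne0$ and $F_1(z)/F_2(z)\in\Z$ for infinitely many positive integers $z$. Then there is a polynomial $P\ne0$ such that $PF_1/F_2$ coincides with a linear recurrence on some infinite arithmetic progression.
\end{theorem}

The next lemma upgrades a rough estimate to a sharp one.

\begin{lemma}\label{lm:rough}
Let $u$ be a power sum, let $m\ge1$ and let $\rho>0$. Assume that for every $\eps>0$ there is $y$ such that $u(mk)=O((\rho e^\eps)^{mk})$ for $k$ prime to $y!$. Then there is $N$ such that $u(mk)=O(\rho^{mk})$ for $k$ prime to $N$.
\end{lemma}
\begin{proof}
Write $u(k)=\sum a_i\alpha_i^k$. Choose $N$ such that $(\alpha_i/\alpha_j)^N=1$ whenever $\alpha_i/\alpha_j$ is a root of unity. For $k_0$ prime to $N$ we have
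$$u(m(k_0+Nz))=\sum_i b_i\beta_i^z,$$
where $b_i\ne0$ and no ratio $\beta_i/\beta_j$, $i\ne j$, is a root of unity. Given $\eps$ and $y$, choose $z_0$ such that $k_0+Nz_0$ is prime to $y!$. The estimate holds on the progression $z=z_0+y!z'$. The numbers $\beta_i^{y!}$ are distinct, so each $\beta_i^{-y!}$ is a pole of the generating series in $z'$. Hence $|\beta_i|\le(\rho e^\eps)^{mN}$. Letting $\eps\to0$, we obtain the claim on the class of $k_0$ modulo $N$.
\end{proof}

\subsection{Primes}
\begin{lemma}\label{lm:primes}
For every number field $K$ there is an integer $m_K$ with the following property. For every $N$, infinitely many primes of $K$ have a prime residue field $\F_\ell$ such that $(\ell-1)/m_K$ is an integer prime to $N$.
\end{lemma}
\begin{proof}
The cyclotomic character of $K$ has open image in $\widehat\Z^\times$. So the image contains all units congruent to $1$ modulo some even integer $m_K$. Let $z\in\widehat\Z^\times$ be equal to $1+m_K$ at the primes dividing $m_K$ and to $-1$ at all other primes. Then $z$ lies in the image and $(z-1)/m_K\in\widehat\Z^\times$. By Chebotarev's theorem, infinitely many primes of degree one have norm congruent to $z$ modulo $m_KN$.
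\end{proof}

\section{Rigid groups}\label{sec:rigid}

\begin{proposition}\label{pr:rigid}
Let $G$ be $p$-rigid and assume that $c(k)=\sum_ia_i\alpha_i^k$. Then
$$\sum_{V\in\Irr(G)}(\dim V)^2\le\sum_i|a_i|.$$
\end{proposition}
\begin{proof}
Fix $m\ge1$. Only finitely many $V$ have dimension dividing $m$. Let $M$ be a common multiple of the lengths of their Frobenius orbits. Consider the power sum
$$u(\ell)=c(m\ell)-\sum_{n\mid m}n\,r_n(m/n)\sum_{i=0}^{n-1}p^{im\ell/n}.$$
Let $\ell>m$ be a prime with $\ell\equiv1\pmod M$. Then $r_n(m\ell/n)=r_n(m/n)$ for $n\mid m$, so \eqref{eq:c} gives
$$u(\ell)=\sum_{n\mid m}n\ell\,r_{n\ell}(m/n)\,\frac{p^{m\ell}-1}{p^{m/n}-1}.$$
Hence $(p^m-1)u(\ell)/(p^{m\ell}-1)$ is an integer for infinitely many $\ell$. By Theorem \ref{th:CZ} there are a progression $\ell=\ell_0+\ell_1z$, a polynomial $P\ne0$ and an exponential polynomial $E$ such that
\begin{equation}\label{eq:div}
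P(z)\,u(\ell_0+\ell_1z)=\big(p^{m(\ell_0+\ell_1z)}-1\big)E(z).
\end{equation}
Exponential polynomials form the group algebra of $\C^\times$ over $\C[z]$. Consider the $\C[z]$-algebra homomorphism from this algebra to $\C[z]$ given by $\beta^z\mapsto|\beta|^{-\ell_0/\ell_1}$. It sends $\alpha^{\ell_0+\ell_1z}$ to $(\alpha/|\alpha|)^{\ell_0}$, so it annihilates the right side of \eqref{eq:div}. Therefore
$$\sum_{n\mid m}n^2r_n(m/n)=\sum_ia_i\big(\alpha_i/|\alpha_i|\big)^{m\ell_0}.$$
The right side has absolute value at most $\sum|a_i|$. A representation of dimension $n$ with a Frobenius orbit of length $e$ contributes $n^2$ to the left side as soon as $ne\mid m$. Since $m$ is arbitrary, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rigid}]
The intersection of the kernels of all $V\in\Irr(G)$ is the largest normal pro-$p$ subgroup of $G$. So $\Irr(G)$ is finite if and only if $G$ is virtually pro-$p$. A Frobenius orbit of length $e$ in dimension $n$ contributes the factor $\prod_{i<n}(1-p^{ei}t^{en})^{-1}$ to $Z_{G,p}$. Hence $Z_{G,p}$ is rational if $\Irr(G)$ is finite. The converse is Proposition \ref{pr:rigid}.

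Let $G=\SL_n(\Z)$, $n\ge3$. Its profinite completion is not virtually pro-$p$, so it remains to check rigidity. An elementary matrix is a commutator of two elements that commute with it. Taking determinants on its generalized eigenspaces, we see that its eigenvalues in any representation are roots of unity. In characteristic $p$ its image therefore has finite order. The kernel of the representation is then infinite, hence of finite index \cite{Me}. Thus every representation over a field of characteristic $p$ has finite image. It follows that all trace functions are constant on every irreducible component of $\Hom(G,\GL_d)_\k$, for otherwise its generic point would have infinite image. As irreducible representations are determined by their traces, $G$ is $p$-rigid.
\end{proof}

\section{Polycyclic groups}\label{sec:poly}
Let $G$ be virtually polycyclic. By the theorems of Auslander--Swan and Mal'cev \cite{Se}, it has a normal subgroup $H$ of finite index $f$ which embeds into the group of upper triangular matrices in $\GL_d(K)$, for a number field $K$. Let $U\subset H$ be the subgroup of unipotent matrices. It is finitely generated, torsion-free and nilpotent. Shrinking $H$, we can assume that $Q=H/U$ is free abelian, say of rank $b$.

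\subsection{Upper bound}
A twist class of $U$ is an orbit of the group of all characters of $U$ on its irreducible representations. Over $\C$, the number of twist classes in dimension $n$ is bounded by a polynomial in $n$ \cite[\S2]{SV}.

The same holds over $\k$. Indeed, every $\theta\in\Irr(U)$ has a nilpotent image of order prime to $p$, so it lifts uniquely to $\C$ once an embedding $\k^\times\subset\C^\times$ is fixed. Suppose that two lifts differ by a complex character $\la$. Taking determinants shows that $\la$ has finite order. On a finite quotient of $U$ through which all three factor, $\la$ is trivial on the Sylow $p$-subgroup. So $\la$ is the lift of a character with values in $\k^\times$.

\begin{proposition}\label{pr:upper}
For every $\eps>0$ there is $n_0$ such that $r_n(j)\le p^{\eps nj}$ for all $n\ge n_0$ and $j\ge1$.
\end{proposition}
\begin{proof}
If $V\in\Irr(G)$ has dimension $n$ and is fixed by $\vi^j$, then a constituent of $V|_H$ has dimension between $n/f$ and $n$ and is fixed by $\vi^{jf!}$. At most $f$ representations lie over it. So we can assume that $G=H$. Identify $Q$ with $\Z^b$, equipped with the maximum norm, and fix an integer $D\ge1$. Constants denoted by $C$ will depend only on $H$ and $p$.

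Let $V\in\Irr(H)$ have dimension $n$ and be fixed by $\vi^j$. Let $V$ lie over $\theta\in\Irr(U)$. By Lemma \ref{lm:twist}(2,3), a given $\theta$ arises from at most $p^{bj}$ such $V$. The $Q$-orbit of $\theta$ has length $s\le n$ and is stable under $\vi^j$. Hence $\theta$ is fixed by $sQ$ and by $a_0\vi^j$ for some $a_0\in Q$. By Dirichlet's approximation theorem there are $1\le h\le D^b$ and $a\equiv ha_0\pmod{sQ}$ with $\|a\|\le n/D$. Then $\theta$ is fixed by $w=a\vi^{hj}$. There are at most $D^b(2n+1)^b$ possibilities for $w$.

Fix $w$. If $\theta$ and $\la\theta$ are both fixed by $w$, then the character $w(\la)\la^{-1}$ fixes $\theta$. By Lemma \ref{lm:twist}(1), a twist class in dimension at most $n$ therefore contains at most $n^2\kappa$ fixed points of $w$, where $\kappa$ is the number of characters of $U$ fixed by $w$. The eigenvalues of $a$ on $U^{\rm ab}\otimes\Q$ are algebraic units, so $\det(p^{hj}a-1)\ne0$. Hence
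$$\kappa\le|U^{\rm ab}_{\rm tors}|\cdot|\det(p^{hj}a-1)|\le C^{D^bj+n/D}.$$
Altogether
$$r_n(j)\le p^{bj}\cdot D^b(2n+1)^b\cdot Cn^C\cdot C^{D^bj+n/D}.$$
It remains to choose first $D$ and then $n_0$ large enough.
\end{proof}

\subsection{Lower bound}
\begin{proposition}\label{pr:lower}
Assume that $G$ is not virtually abelian. Then there is $m$ with the following property. For every $N$ there are arbitrarily large $n$, and integers $k_0$ prime to $N$, such that
$$c_n(k)\ge\frac n{2f}\,p^k$$
for all sufficiently large multiples $k$ of $mk_0$.
\end{proposition}
\begin{proof}
We take $m=m_K^{d+1}(f!)^2$. For a finitely generated group $L$, let $T_L=\Hom(L^{\rm ab}/{\rm torsion},\k^\times)$. The rank $g$ of $H^{\rm ab}$ is positive, because either $Q\ne0$, or $H=U$ is infinite and nilpotent.

1. We first construct representations of $H$. Choose a prime $\l$ of $K$ as in Lemma \ref{lm:primes}, with residue field $\F_\ell$, such that $\ell\nmid pN$ and the entries of $H$ are integral at $\l$. Let $H_1\subset H$ consist of the matrices with diagonal entries congruent to $1$ modulo $\l$. Then $U\subset H_1$, and $H/H_1$ is abelian of order dividing $(\ell-1)^d$.

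The reductions of $H_1$ modulo the powers of $\l$ are finite $\ell$-groups, and they separate the elements of $H_1$. We claim that their character degrees are unbounded. Otherwise they would have abelian subgroups of bounded index \cite[Ch.~12]{Is}. Since $H_1$ has only finitely many subgroups of each index, it would then be virtually abelian.

So there are $\theta\in\Irr(H_1)$ of arbitrarily large dimension whose image is an $\ell$-group. Such $\theta$ has dimension a power of $\ell$ and is fixed by $\vi^e$, where $e=(\ell-1)\ell^i$ for some $i$. Let $W\in\Irr(H)$ lie over $\theta$. Passing through subgroups of prime index, we see that $\dim W/\dim\theta$ divides $[H:H_1]$. Hence
\begin{equation}\label{eq:eW}
e\dim W\mid m_K^{d+1}k_0
\end{equation}
for some $k_0$ prime to $N$. The characters of $H/H_1$ belong to $T_H$, because $H/H_1$ is a quotient of $Q$. By Lemma \ref{lm:twist}(2), the orbit $T_HW$ is stable under $\vi^e$. By Lemma \ref{lm:twist}(3), we can replace $W$ by a point of this orbit fixed by $\vi^e$.

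2. We now pass to $G$. Let $G_1\supset H$ be the subgroup of $G$ that fixes the orbit $T_HW$ pointwise, and let $S\subset T_H$ be the stabilizer of $W$. The group $G_1$ acts trivially on $T_H/S$. As $T_H$ is divisible and $S$ is finite, it acts trivially on $T_H$, and hence on $H^{\rm ab}\otimes\Q$. Therefore $G_1^{\rm ab}$ also has rank $g$.

Choose $W_1\in\Irr(G_1)$ over $W$. It is fixed by $\vi^{ef!}$. Let $j$ be a multiple of $ef!$ and let $q=p^j$. The orbit $T_{G_1}W_1$ has $(q-1)^g$ points fixed by $\vi^j$. Each of them lies over a unique point of $T_HW$, again fixed by $\vi^j$, and this map is at most $f$-to-one.

If an element of $G\setminus G_1$ has fixed points on $T_HW$, then they form a coset of a proper closed subgroup of the torus $T_H/S$. Only $O(q^{g-1})$ points of such a coset are fixed by $\vi^j$. So all but $O(q^{g-1})$ of our representations of $G_1$ lie over a representation of $H$ whose stabilizer in $G$ is exactly $G_1$. By the Clifford correspondence they induce irreducible representations of $G$, and each representation of $G$ arises in at most $f$ ways. Thus
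$$r_n(j)\ge\frac q{2f},\qquad n=[G:G_1]\dim W_1,$$
for all large multiples $j$ of $ef!$.

The ratio $n/\dim W$ is an integer not exceeding $f$. By \eqref{eq:eW}, the number $nef!$ divides $mk_0$. For a large multiple $k$ of $mk_0$ we can therefore take $j=k/n$ and obtain $c_n(k)\ge n\,r_n(j)\,p^{k-j}\ge np^k/2f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:poly}]
If $G$ is virtually abelian, then $Z_{G,p}$ is rational by \cite[Theorem G]{CKV}. Assume that $G$ is not virtually abelian and that $c$ is a power sum. Take $m$ as in Proposition \ref{pr:lower} and consider the power sum
$$u=c-\sum_{n\mid m}c_n.$$
If $k$ is prime to $y!$, then every divisor of $mk$ that does not divide $m$ exceeds $y$. By Proposition \ref{pr:upper}, we get $u(mk)\le(mk)^2p^{(1+\eps)mk}$ for all such $k$, provided that $y\ge n_0$. By Lemma \ref{lm:rough} there are $N$ and $C$ such that $u(mk)\le Cp^{mk}$ for all $k$ prime to $N$. But $u\ge c_n$ for every $n>m$. Taking $n>\max\{m,2fC\}$ in Proposition \ref{pr:lower}, we obtain a contradiction.
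\end{proof}

\section{Abelian-by-cyclic groups}\label{sec:cyc}

\subsection{Reduction to an orbit count}
Let $G=A\rtimes\langle x\rangle$. Define
$$R=\Z[1/p][x^{\pm1}],\qquad B=A[1/p],\qquad X=\Hom(A,\k^\times)=\Hom(B,\k^\times).$$
Let $\La$ be the free abelian group with basis $x,\vi$, equipped with the norm $\|x^a\vi^b\|=\sqrt{a^2+b^2}$. We map $\La$ to $R^\times$ by sending $\vi$ to $p$. Then $\La$ acts on $B$ and on $X$, and $\vi$ acts on $X$ as the Frobenius automorphism. The condition of Theorem \ref{th:cyc} says that the action of $\La$ on $B$ is not faithful.

For a subgroup $L\subset\La$, let $B_L$ be the module of coinvariants, so that $X^L=\Hom(B_L,\k^\times)$. If $L$ has finite index and $\vi$ has order $e$ in $\La/L$, then
\begin{equation}\label{eq:RL}
|R_L|=|\Z[\La/L]/(\vi-p)|=(p^e-1)^{[\La:L]/e}.
\end{equation}
In this case $B_L$ is finite of order prime to $p$, and $|X^L|=|B_L|$.

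Let $d(k)$ be the number of $\chi\in X$ whose $\La$-orbit has finite length dividing $k$. Define
$$Y(t)=\exp\sum_{k\ge1}\frac{d(k)}kt^k=\prod_O\frac1{1-t^{|O|}},$$
where $O$ runs over the finite $\La$-orbits in $X$.

\begin{proposition}\label{pr:orbit}
We have $c(k)=(p^k-1)\,d(k)$. Equivalently, $Z_{G,p}(t)=Y(pt)/Y(t)$.
\end{proposition}
\begin{proof}
By Clifford theory, every $V\in\Irr(G)$ is induced from a character of $A\rtimes\langle x^n\rangle$, where $n=\dim V$. This gives a bijection between the $n$-dimensional $V$ and the pairs $(\omega,\la)$, where $\omega\subset X$ is an $x$-orbit of length $n$ and $\la\in\k^\times$ is the scalar by which $x^n$ acts. The Frobenius automorphism sends $(\omega,\la)$ to $(\vi\omega,\la^p)$. Hence
$$\frac{c(k)}{p^k-1}=\sum_{nj=k}n\cdot\#\{\omega:|\omega|=n,\ \vi^j\omega=\omega\}.$$
If $\chi\in\omega$ and $\omega$ has period $e$ under $\vi$, then $|\La\chi|=|\omega|\,e$. So the sum equals $d(k)$.
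\end{proof}

We will use prime filtrations of finitely generated $R$-modules, that is, finite filtrations with quotients $R/\p$. If $\p$ is maximal, then $R/\p$ is finite. If $\p$ has height one, then $R/\p$ is infinite. It is either $\F_\ell[x^{\pm1}]$ for a prime $\ell\ne p$, or a subring of a number field.

\subsection{Rationality}
\begin{proposition}\label{pr:rat}
If some $1\ne w\in\La$ acts trivially on $B$, then $Y$ is rational.
\end{proposition}
\begin{proof}
Let $w=x^a\vi^b$ and write $\La/\langle w\rangle=\langle\tau\rangle\times\Ga$, where $\Ga$ is finite. If $a=0$, we take $\tau=x$. If $a\ne0$, then $\vi$ has infinite order in this quotient, and we choose $\tau$ so that $\vi\in\tau^s\Ga$ with $s>0$.

We claim that for every quotient module $B'$ of $B$ there is a virtual character $\psi$ of $\langle\tau\rangle\times\Ga$ (a difference of traces of finite-dimensional complex representations) such that
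\begin{equation}\label{eq:psi}
|B'/(\sigma-1)B'|=\psi(\sigma)\qquad\text{for all }\sigma=\tau^n\gamma,\ n\ge1,\ \gamma\in\Ga.
\end{equation}
By \eqref{eq:RL}, the operator $\sigma-1$ has finite kernel and cokernel on every subquotient of $B$. The ratio of their orders is multiplicative in exact sequences and equals $1$ on finite modules. The kernel on $B'$ lies in the largest finite submodule $B_0\subset B'$. Hence
$$|B'/(\sigma-1)B'|=|B_0^\sigma|\cdot\prod_\p|(R/\p)/(\sigma-1)|,$$
where $\p$ runs over the primes of height one in a prime filtration of $B'$. The first factor is a permutation character. It remains to consider the other factors.

If $R/\p=\F_\ell[x^{\pm1}]$, then $a=0$ and $\Ga$ acts by scalars. The factor equals $\ell^n$, which is a character.

Otherwise $a\ne0$, and $R/\p$ is a free $\Z[1/p]$-module that spans a number field $K$. In $K$, the element $\tau^s$ is equal to $p$ times a root of unity. So $\sigma$ is an algebraic integer that lies in every prime above $p$, and all its conjugates have absolute value greater than $1$. Therefore the factor equals
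$$|N_{K/\Q}(\sigma-1)|=\operatorname{sgn}N_{K/\Q}(\sigma)\cdot\det(\sigma-1\mid K).$$
Expanding the determinant in exterior powers, we obtain a virtual character. This proves \eqref{eq:psi}.

For a subgroup $\Delta\subset\Ga$, let $X_\Delta$ be the set of $\chi\in X$ with stabilizer $\Delta$ in $\Ga$. Let $f_\Delta(n)$ be the number of fixed points of $\tau^n$ on $X_\Delta/\Ga$. Applying \eqref{eq:psi} to $B'=B_\Delta$, we get
$$\sum_{\Delta'\supset\Delta}f_{\Delta'}(n)=\frac1{|\Ga|}\sum_{\gamma\in\Ga}\#\{\chi\in X^\Delta:\tau^n\gamma\chi=\chi\}=\frac1{|\Ga|}\sum_{\gamma\in\Ga}\psi(\tau^n\gamma).$$
The right side is the trace of $\tau^n$ on the $\Ga$-invariants of a virtual representation, hence an integral power sum. By M\"obius inversion, every $f_\Delta$ is an integral power sum. Finally, a $\tau$-orbit of length $n$ in $X_\Delta/\Ga$ corresponds to a $\La$-orbit of length $n[\Ga:\Delta]$. Thus
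\begin{equation}\label{eq:Yprod}
Y(t)=\prod_{\Delta\subset\Ga}\exp\sum_{n\ge1}\frac{f_\Delta(n)}n\,t^{n[\Ga:\Delta]}
\end{equation}
is rational.
\end{proof}

\subsection{Irrationality}
We now assume that $\La$ acts faithfully on $B$ and that $c$ is a power sum, and we derive a contradiction. Fix a prime filtration of $B$. The quotient $R$ occurs in it exactly $r$ times, where $r$ is the rank of $B$.

For a prime $\p$ of height one, the kernel of $\La\to(R/\p)^\times$ has rank at most one, by \eqref{eq:RL}. Call a primitive vector $v\in\La$ special if a positive power of $v$ is trivial in $R/\p$ for some prime $\p$ of height one in the filtration. There are finitely many special vectors. Given $m\ge1$, let $d_m(k)$ be the number of $\chi\in X$ such that $|\La\chi|$ divides $k$ and $v^m\chi\ne\chi$ for all special $v$.

\begin{lemma}\label{lm:bound}
For every $m$ there is $N$ such that $d_m(mk)=O(p^{rmk})$ for $k$ prime to $N$.
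\end{lemma}
\begin{proof}
By Proposition \ref{pr:rat}, applied to $B/(v^m-1)B$, the characters fixed by $v^m$ contribute a power sum to $d$. For two independent vectors $v,v'$, the characters fixed by both $v^m$ and $v'^m$ form a finite $\La$-set, whose contribution is periodic. By inclusion--exclusion, $d-d_m$ is a power sum. Hence $u(k)=(p^k-1)d_m(k)$ is a power sum.

For every $\p$ of height one there is a constant $C$ such that
\begin{equation}\label{eq:height}
|(R/\p)/(w-1)|\le C^{\|w\|}\qquad\text{whenever }w\in\La\text{ is nontrivial in }R/\p.
\end{equation}
This is clear for $\F_\ell[x^{\pm1}]$. In the other case $R/\p$ has finite index in a ring of $S$-integers, and the left side is the product of the normalized absolute values of $w-1$ at the places in $S$.

Let $k$ be prime to $y!$. Let $L$ be the stabilizer of a character counted by $d_m(mk)$. The order of a special vector in $\La/L$ divides $mk$ and does not divide $m$, so it exceeds $y$. Choose a reduced basis $w_1,w_2$ of $L$, so that
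$$\|w_1\|\le\sqrt{2mk},\qquad\|w_1\|\cdot\|w_2\|\le2mk.$$
Let $\p$ be a prime of height one in the filtration. If $w_1$ is nontrivial in $R/\p$, we apply \eqref{eq:height} to $w_1$. Otherwise $w_1$ is a power of a special vector, so $\|w_1\|>y$. Then $w_2$ is nontrivial in $R/\p$ and $\|w_2\|\le2mk/y$, and we apply \eqref{eq:height} to $w_2$. Taking coinvariants is right exact, and $|R_L|\le p^{mk}$ by \eqref{eq:RL}. Therefore
$$|X^L|=|B_L|\le p^{rmk}\exp\big(C'(\sqrt{mk}+mk/y)\big),$$
where $C'$ depends only on $B$. There are at most $(mk)^3$ subgroups of index dividing $mk$. So Lemma \ref{lm:rough} applies to $u$ with $\rho=p^{r+1}$.
\end{proof}

\begin{lemma}\label{lm:rank}
We have $r=0$.
\end{lemma}
\begin{proof}
Assume that $r>0$. Let $B'$ be the quotient of $B$ by its $R$-torsion submodule, and let $P$ be the double dual of $B'$. Since $R$ is regular of dimension two, $P$ is projective of rank $r$ and $P/B'$ is finite. For every $L$ of finite index we get
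$$|B_L|\ge|B'_L|\ge\frac{|P_L|}{|P/B'|}=\frac{|R_L|^r}{|P/B'|}.$$
Let $\ell$ be a prime. Of the $\ell+1$ subgroups $L\subset\La$ of index $\ell$, only a bounded number contain $\vi$ or a special vector. For the remaining ones $|R_L|=p^\ell-1$. The sets $X^L\setminus X^\La$ are disjoint, and their elements are counted by $d_1(\ell)$. Hence $d_1(\ell)/p^{r\ell}\to\infty$, contrary to Lemma \ref{lm:bound}.
\end{proof}

Given $m_0$ and $N$, let $X(m_0,N)$ be the set of $\chi\in X$ whose orbit under the subgroup $\La^{m_0}$ of $m_0$-th powers has finite length prime to $N$. It is a subgroup of $X$.

\begin{lemma}\label{lm:separate}
There is $m_0$ such that, for every $N$, the group $X(m_0,N)$ separates the elements of $B$.
\end{lemma}
\begin{proof}
By primary decomposition, $B$ embeds into a finite direct sum of quotients $B'$, each having a single associated prime $\p$. We have $\p\ne0$ by Lemma \ref{lm:rank}. Finite $R$-modules are separated by their characters. So it is enough to find, for each $B'$, an integer $m_0$ independent of $N$ such that $B'$ is separated by finite quotients on which $\La^{m_0}$ acts through a group of order prime to $N$.

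If $\p$ is maximal, then $B'$ is finite and we take $m_0=|\operatorname{Aut}B'|$.

Let $\p=(\ell)$. Then $B'$ is annihilated by a power of $\ell$. We take for $m_0$ the order of $\vi$ on $B'$, and we use the quotients $B'/(x^n-1)B'$ for primes $n\nmid N$. Suppose that $z\ne0$ lies in all the submodules $(x^n-1)B'$. Multiplying by a power of $\ell$, we can assume that $\ell z=0$. Since $x^n-1$ is injective on $B'$, the element $z$ is divisible by $x^n-1$ inside the $\ell$-torsion submodule of $B'$. This submodule is free over $\F_\ell[x^{\pm1}]$, so this can happen only for finitely many $n$.

Let $R/\p$ have a number field $K$ as its field of fractions. We take $m_0=m_K$. By Lemma \ref{lm:primes} there is a maximal ideal $\m\supset\p$ with $R/\m=\F_\ell$, where both $\ell$ and $(\ell-1)/m_K$ are prime to $N$. The $m_0$-th powers in $(R/\m^i)^\times$ form a group of order prime to $N$. The quotients $B'/\m^iB'$ separate $B'$ by Krull's intersection theorem, because no element of $R\setminus\m$ is a zero divisor on $B'$.
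\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cyc}]
If $\La$ does not act faithfully on $B$, then $Z_{G,p}$ is rational by Propositions \ref{pr:orbit} and \ref{pr:rat}. Otherwise we continue under the assumptions of this subsection. Take $m_0$ from Lemma \ref{lm:separate} and let $m=m_0^2$. By Lemmas \ref{lm:bound} and \ref{lm:rank}, there is $N$ such that $d_m(mk)$ is bounded for $k$ prime to $N$. Let $X'=X(m_0,N)$.

We claim that, for every $1\ne w\in\La$, the fixed points of $w$ form a subgroup of infinite index in $X'$. These characters vanish on $(w-1)B$, and $X'$ separates $B$. So if the index were finite, then $(w-1)B$ would be finite, say of order $E$. Some power $w^i$, $i\ge1$, would act trivially on it. Then $(w^i-1)^2=0$ on $B$, and $w^{iE}-1=E(w^i-1)=0$ on $B$. This contradicts faithfulness.

In particular $X'$ is infinite. A group is not a finite union of cosets of subgroups of infinite index \cite{Ne}. Therefore infinitely many $\chi\in X'$ are moved by $v^m$ for all special $v$. For each of them, $|\La\chi|$ divides $mk_\chi$ with $k_\chi$ prime to $N$. Taking for $k$ the product of many of the numbers $k_\chi$, we make $d_m(mk)$ arbitrarily large. This is a contradiction.
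\end{proof}

\begin{corollary}
Let $G=A\rtimes\langle x\rangle$. If $A$ is a torsion group or $G$ is virtually abelian, then all local factors of $G$ are rational. In all other cases at most one local factor is rational.
\end{corollary}
\begin{proof}
If $A$ is a torsion group, then it has finite exponent, so a positive power of $p$ acts trivially on $A[1/p]$. The virtually abelian case is \cite[Theorem G]{CKV}. Assume that $A\otimes\Q\ne0$ and that the factors at two distinct primes $p,p'$ are rational. We get nontrivial relations $x^ap^b=1$ on $A[1/p]$ and $x^{a'}p'^{b'}=1$ on $A[1/p']$. Comparing them on $A\otimes\Q$, we see that $aa'\ne0$ and $b=b'=0$. Since $A$ embeds into $A[1/p]\oplus A[1/p']$, the element $x^{aa'}$ acts trivially on $A$. So $G$ is virtually abelian.
\end{proof}

\subsection{Examples}
Let $G=C_\ell\wr\Z$ for a prime $\ell\ne p$, and let $e$ be the order of $p$ modulo $\ell$. The group $\Ga=\langle\vi\rangle$ of order $e$ acts freely on the nontrivial characters, and $x^n$ has $\ell^n-1$ fixed points on the quotient. By \eqref{eq:Yprod},
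$$Z_{G,p}(t)=\frac{Y(pt)}{Y(t)},\qquad Y(t)=\frac{1-t^e}{(1-t)(1-\ell t^e)}.$$

Let $G=BS(1,n)=\Z[1/n]\rtimes\Z$, where $x$ acts as multiplication by $n$. By Theorem \ref{th:cyc}, the factor at $p$ is rational if and only if $|n|$ is a power of $p$, including $|n|=1$. If $n=p^a$, then the $\La$-orbits are just the Frobenius orbits in $X=\k^\times$. Hence $d(k)=p^k-1$ and
$$Z_{G,p}(t)=\frac{(1-pt)^2}{(1-t)(1-p^2t)}.$$
This is the local factor of $\Z^2$, although for $a\ge1$ the group $G$ has irreducible representations over $\k$ of unbounded dimension.

The integral Heisenberg group and the groups $\Z^2\rtimes_x\Z$ with $x\in\SL_2(\Z)$ hyperbolic have no rational local factors. This follows from either of Theorems \ref{th:poly} and \ref{th:cyc}. By Theorem \ref{th:cyc}, the group $(C_2\wr\Z)\times\Z$ has a rational factor only at $p=2$. Thus rationality is not preserved by direct products.

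\end{document}
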